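\documentclass[a4paper]{article}

\usepackage[margin=30mm]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, tcolorbox, enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{topsep=2pt, partopsep=0pt, itemsep=2pt, parsep=0pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{claim}{\par\medskip\noindent\textit{Claim.} \ignorespaces}{\par\medskip}
\newenvironment{claimproof}{\par\noindent\textit{Proof of claim.} \ignorespaces}{\hfill$\triangleleft$\par\medskip}

\DeclareMathOperator{\OPT}{\mathtt{OPT}}
\DeclareMathOperator{\MST}{\mathtt{MST}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\asp}{asp}
\newcommand{\hL}{\hat L}
\newcommand{\hD}{\hat D}
\newcommand{\lmax}{\ell_{\max}}
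\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}

\title{Online Metric TSP in Every Metric Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{online metric TSP}, an algorithm writes each of $n$ arriving points into a free cell of an array with $n$ cells, and pays the length of the resulting walk. The competitive ratio is $\Theta(\sqrt n)$ on the line and $\Theta(\log n)$ in the uniform metric. Bertram [ESA'25] proved that $O(\sqrt n)$ is achievable in all spaces, and that an algorithm which knows nothing about the space cannot be optimal in each of them.

We determine the deterministic competitive ratio of \emph{every} metric space, for every $n$, up to a factor $O(\log\log\log n)$, and up to a constant whenever the ratio is polynomial in $n$. The answer is an explicit geometric parameter, and the triple logarithm is a real feature of it. The upper bound comes from a single polynomial-time algorithm that is told only the diameter of the space. Thus one number is enough to almost completely overcome Bertram's impossibility result.

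It follows that sorting integers from $\{1,\dots,q\}$ online has ratio $\Theta(q\log n/\log q)$ for $3\le q\le\sqrt n$, and that a space of Assouad dimension $s$ has exponent $\min\{1/2,\,s/(1+s)\}$. We also show that randomization can gain an almost logarithmic factor, and never much more.
\end{abstract}

\section{Introduction}

\subsection{Problem definition}

An instance of \emph{online metric TSP} consists of a metric space $(M,d)$ and a sequence $X\in M^n$, possibly with repeated points. The algorithm knows $n$ and has an array $A$ with $n$ empty cells. It must write each point into an empty cell, for good, before it sees the next one. Its cost is $\sum_{i<n}d(A[i],A[i+1])$, which we compare with the least cost $\OPT(X)$ of any arrangement of $X$.

Let $\rho(M,n)$ be the infimum of all $\rho$ such that some deterministic algorithm has cost at most $\rho\OPT(X)$ on every $X\in M^n$. The algorithm may be designed for $M$ and $n$. Let $\rho^{R}(M,n)$ be the same quantity for the expected cost of randomized algorithms against an oblivious adversary. We ask how these numbers depend on $M$.

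\subsection{Prior work}

Aamand, Abrahamsen, Beretta, and Kleist~\cite{AABK} introduced the problem on the unit interval, as \emph{online sorting}, and proved a deterministic bound of $\Theta(\sqrt n)$. Abrahamsen, Bercea, Beretta, Klausen, and Kozma~\cite{ABBKK} extended it to the whole line and to randomized algorithms. They also formulated the metric problem, and proved a bound of $\Theta(\log n)$ for uniform metrics on at least three points.

Bertram~\cite{Ber} gave an $O(\sqrt n)$-competitive algorithm for all metric spaces, which is optimal in spaces that contain a line segment. He then asked whether one algorithm can be optimal in every fixed space. The answer is no if it sees only the distances between received points: it cannot have both ratio $O(\log n)$ on uniform metrics and ratio $O(\sqrt n)$ in general.

Later work has relaxed the model. With $(1+\epsilon)n$ cells the ratio becomes polylogarithmic, on the line~\cite{APV1} and in general~\cite{APV2,AABKKT}. The same happens with random arrival order~\cite{PT,FK} or limited recourse on the line~\cite{ABDPVZ}. In the original model, we know of no bounds for spaces whose ratio lies strictly between $\log n$ and $\sqrt n$ that are tight, or nearly so.

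\subsection{Our results}

Throughout, $n\ge2$, the space $M$ has at least two points, and $\Delta\in(0,\infty]$ is its diameter. Its aspect ratio $\asp(M)\in[1,\infty]$ is $\Delta$ divided by the infimum of its nonzero distances. Logarithms are to base two.

\begin{definition}\label{def:phi}
Let $S\subseteq M$ have $k$ points, where $2\le k\le n$. Let $r$ and $D$ be the smallest and largest distance in $S$, and let $L=\OPT(S)$. Put
\[
\alpha(S)=\frac{\min\{k\min\{L,\Delta\},\ nr\}}{L},
\qquad
\beta(S)=\frac{kD}{L}\left\lfloor\frac{\log(n/k)}{\log(2D/r)}\right\rfloor,
\]
except that $\beta(S)=0$ if $k=2$. Let $\Phi(M,n)=\sup_S\max\{\alpha(S),\beta(S)\}$.
\end{definition}

The two terms describe two attacks. An algorithm that keeps no room next to the points of $S$ pays about $r$ per arrival. If it keeps room next to all of them, the adversary fills that room with a distant point. This gives $\alpha$. The term $\beta$ counts how often the attack can be repeated inside $S$. Our main result says that these attacks essentially determine the ratio.

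\begin{theorem}\label{thm:main}
For every $M$ and $n$, with $\Phi=\Phi(M,n)$ and absolute constants,
\[
\Omega(\Phi)\le\rho(M,n)\le O(\gamma(\Phi)\,\Phi),
\quad\text{where}\quad
\gamma(\varphi)=\log\log\left(4+\frac{\log\min\{n,\asp(M)\}}{\log(2+\varphi/\log n)}\right).
\]
The upper bound is attained by one deterministic polynomial-time algorithm, which is given only $n$, $\Delta$, and the distances between received points.
\end{theorem}

The factor $\gamma(\Phi)$ is always $O(\log\log\log n)$. It is $O(1)$ if $\Phi\ge n^{\Omega(1)}$, and also if the aspect ratio is polynomial in $2+\Phi/\log n$.

The theorem turns bounds for particular spaces into short calculations. Recall that the \emph{Assouad dimension}~\cite{Ass} of $M$ is the infimum of all $t$ such that $k=O((D/r)^t)$ for all finite $S\subseteq M$, in the notation of Definition~\ref{def:phi}.

\begin{corollary}\label{cor:examples}
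\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The algorithm of Theorem~\ref{thm:main} has ratio $O(\sqrt n)$ in every space, and $O(\log n)$ in uniform metrics.
\item If $3\le q\le\sqrt n$, then $\rho(\{1,\dots,q\},n)=\Theta(q\log n/\log q)$.
\item For the middle-thirds Cantor set, both $\rho$ and $\rho^R$ are $\Theta(n^{\log2/\log6})$.
\item If $M$ has finite Assouad dimension $s$, for instance if $M\subseteq\mathbb R^j$ for some $j$, then
\[
\limsup_{n\to\infty}\frac{\log\rho(M,n)}{\log n}=\min\left\{\frac12,\frac{s}{1+s}\right\},
\]
and the same holds for $\rho^R$.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:main} does not determine $\rho$ up to a constant in all cases. However, no better algorithm or analysis can remove the triple logarithm from it.

\begin{theorem}\label{thm:triple}
For every large $n$, some finite $M\subseteq\mathbb R$ has $\rho(M,n)=\Omega(\Phi(M,n)\log\log\log n)$.
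\end{theorem}

Randomization does not help on the line or in uniform metrics~\cite{ABBKK}. We show that it can help elsewhere, and bound the gain almost tightly.

\begin{theorem}\label{thm:random}
Always $\rho^R(M,n)=\Omega(\sup_S\alpha(S))=\Omega(\Phi(M,n)/\log n)$. For large $n$, the space $M=\{0,1,\lceil\log^3n\rceil\}$ has $\rho^R(M,n)=O(1)$ and $\rho(M,n)=\Omega(\log n/\log\log n)$.
\end{theorem}

Finally, the diameter cannot be withheld from the algorithm. Our lower bound sharpens the impossibility result of~\cite{Ber} as follows.

\begin{corollary}\label{cor:tradeoff}
Suppose a randomized algorithm sees only the distances between received points, and has ratio $\rho_1$ on uniform metrics and $\rho_2$ in general. Then $\rho_1\rho_2=\Omega(n)$.
\end{corollary}

\subsection{Structure of the paper}

Section~\ref{sec:prelim} sets up a convenient way to account for cost. Section~\ref{sec:alg} proves the upper bound of Theorem~\ref{thm:main}. Section~\ref{sec:opt} contains the lower bounds, including Theorem~\ref{thm:triple} and Corollary~\ref{cor:tradeoff}. Appendix~\ref{app} proves Corollary~\ref{cor:examples} and completes Theorem~\ref{thm:random}.

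\section{Preliminaries}\label{sec:prelim}

For a finite set $S$, the value $\OPT(S)$ is the length of a shortest path through $S$, so it is monotone under inclusion. Let $\MST(S)$ be the weight of a minimum spanning tree. Walking around that tree gives, in polynomial time, a path through $S$ of length at most $2\MST(S)$. Hence $\MST(S)\le\OPT(S)\le2\MST(S)$; see~\cite{RSL}.

If $\beta(S)>0$, then $nr\ge2kD$. As $\min\{L,\Delta\}\ge D$, this gives
\begin{equation}\label{eq:alphabeta}
\alpha(S)\ge kD/L\quad\text{and}\quad\beta(S)\le\alpha(S)\log n .
\end{equation}

Our algorithms partition the empty cells into \emph{piles}, a word borrowed from the coin game of~\cite{ABBKK}. A pile is an interval of empty cells with a \emph{label}, a point of $M$, at each end. Initially there is one pile, with both ends labeled by the first input point. We allow three operations.
\begin{itemize}
\item \emph{Relabel} an end from $y$ to $y'$, at \emph{price} $d(y,y')$.
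\item Place the current point $x$ in the outermost cell at an end labeled $x$. This is free. A pile disappears when it has no cells left.
\item \emph{Cut} some cells off an end labeled $y$. They form a new pile with both labels $y$, and the rest keeps its labels. This is free too.
\end{itemize}

\begin{lemma}\label{lem:piles}
The final cost is at most twice the total price.
\end{lemma}
\begin{proof}
List, from left to right, the contents of the filled cells and the two labels of each pile. This is a walk, initially of length zero. Relabeling lengthens it by at most $2d(y,y')$. Placing and cutting only repeat an entry, and a disappearing pile deletes two entries. In the end the walk is the array.
\end{proof}

To \emph{move} a pile to $c$ is to relabel both its ends to $c$. To \emph{serve} $x$ from an end labeled $c$ is to relabel it to $x$, place $x$, and relabel it back, at price at most $2d(x,c)$.

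\section{Our algorithm}\label{sec:alg}

We start with the idea. Suppose the input has diameter $D$ and $m$ cells remain. The algorithms of~\cite{AABK,Ber} cover the input by small balls and reserve a block for each ball. All blocks have the same size, and the algorithm starts over whenever $m$ halves. Each time, it may pay $D$ per block.

We instead use centers at all scales. A center at scale $2^{-i}D$ gets a pile whose size is exponentially small in $i$, cut from the pile of a nearby coarser center. A small pile needs frequent refills, but these are cheap. In return, it can be left alone for $\Omega(i)$ halvings of $m$ before it ties up too much space. Only then is it reclaimed, at price $O(D)$. This explains the denominator of $\beta$.

However, $\beta$ bounds the reclaiming cost only for one dyadic range of $i$ at a time, and there are $\log\log n$ ranges. So we first offer a reclaimed pile to centers close by, and widen such offers at a limited rate. Only $O(\log\log\log n)$ widths matter. The main difficulty is to show that every pile is disposed of in time (Lemma~\ref{lem:expire}).

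Doubling an estimate of $\OPT$ through spanning trees follows~\cite{ABBKK,Ber}. Our hierarchy of centers is a cover tree~\cite{BKL}; related hierarchies were used with extra space in~\cite{APV2}.

\subsection{Stages and centers}

Until two distinct points have arrived, we fill the initial pile from the left at no price. After that we maintain the following parameters, all powers of two. Here $X'$ is the set of points received so far, including the current one.
\begin{itemize}
\item $\varphi$ is a guess of $\Phi$. It starts at $1$.
\item $\hL$ is the least power of two that is at least every value $\MST(X')$ so far. Thus $\OPT(X')\le2\hL$ and $\hL\le2\OPT(X)$.
\item $\Lambda$ is the least power of two that is at least $\min\{\hL,\Delta\}$.
\item $W=\varphi\hL$ is our budget, and $G=W/\Lambda$. Note that $G\ge1$, and that $G$ never decreases.
\item $T$ is the least power of two that is at least $\max\{1,\log(n/G)\}$.
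\item $\hD$ is the least power of two that is at least $\max\{\operatorname{diam}X',\Lambda/T\}$. Thus $\hD\le\Lambda$.
\item $K=W/(\hD T)$, $h=\varphi/T$, and $\lmax=G/K\ge1$. Note that $K\hD=h\hL=W/T$.
\end{itemize}
The numbers $K$ and $h$ may be less than one. An \emph{epoch} is a maximal stretch of time with fixed $\varphi$ and $\hL$. A \emph{stage} is a maximal part of an epoch with fixed $\hD$. An epoch has at most $1+\log T$ stages.

Fix a stage. Let $\varepsilon=16W/n$, and let $I\ge0$ be the least integer with $2^{-I}\hD\le\varepsilon$. The stage starts with just two \emph{centers}, a farthest pair $a,b$ of $X'$. They are the \emph{roots}, and have depth $0$. Centers added later are \emph{proper}.

A proper center $c$ of depth $i$ has a \emph{base period} $\ell_c$, the largest power of two that is at most $\min\{\lmax,\max\{1,i/8\}\}$. Its \emph{weight} is $1/\ell_c$. Every arriving point is assigned to a center as follows, with $\lambda=1$ initially.

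\begin{tcolorbox}[beforeafter skip=10pt]
\textbf{Locate($x$)}
\begin{enumerate}
\item Take the largest $i\le I$ such that some center $c$ of depth at most $i$ has $d(x,c)\le2^{-i}\hD$. If $i=I$, return $c$.
\item Make $x$ a \emph{fresh} center of depth $i+1$ with parent $c$.
\item \emph{Test 1:} check that there are at most $G$ proper centers.
\item If the fresh centers have total weight above $K$, \emph{rebuild}:
\begin{enumerate}
\item Let $\Sigma$ be the total weight of the proper centers. Set $\lambda=\lceil\log(\Sigma/K)\rceil$, and declare that no center is fresh.
\item Compute a path through $X'$ of length at most $2\hL$. Let $\pi(c)\in[0,2\hL]$ be the position of each proper center $c$ along it.
\item \emph{Test 2:} for every integer $j$ and every power of two $1\le\ell<\lmax$, check that at most $h\ell$ proper centers have $\ell_c\le\ell$ and $\pi(c)\in[j\hD,(j+1)\hD)$.
\end{enumerate}
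\item Return $x$.
\end{enumerate}
\end{tcolorbox}

If a test fails, we double $\varphi$ and process $x$ again in the new epoch.

The returned center is within $\varepsilon$ of $x$. A center of depth $i\ge1$ is within $2^{1-i}\hD$ of its parent, which has smaller depth. By the maximality in step 1, for every $j\le I$,
\begin{equation}\label{eq:sep}
\text{two centers of depth at most $j$, not both roots, are more than $2^{-j}\hD$ apart.}
\end{equation}

\begin{lemma}\label{lem:tests}
If a test fails, then $\varphi\le816\,\Phi$.
\end{lemma}
\begin{proof}
A proper center exists, so $I\ge1$ and $2^{-I}\hD>\varepsilon/2$. This gives $2^I<n/(8G)$.

If Test 1 fails, let $S$ consist of the $G+1$ proper centers. It has $r>8W/n$ and $L\le2\hL$. Hence $nr/L\ge4\varphi$ and $k\min\{1,\Delta/L\}\ge G\Lambda/(4\hL)=\varphi/4$. So $\alpha(S)\ge\varphi/4$.

If Test 2 fails, let $S$ consist of the offending centers and both roots. Then $3\le k\le3G$, $k>h\ell$, and $L\le3\hD$. Since $\lmax>1$, we have $\hD>\Lambda/T$, and so $\hD/2<d(a,b)\le D\le\hD$. The offending centers have depth at most $i=\min\{16\ell,I\}$, so $r\ge2^{-i}\hD$ by~\eqref{eq:sep}. Therefore
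\[
\log(2D/r)\le i+1\le\min\{17\ell,\log(n/k)\}.
\]
In particular the floor in $\beta(S)$ is at least one, and loses at most a factor two. As $n/G>16$, we have $\log(n/k)\ge\frac12\log(n/G)\ge T/4$. Hence $\beta(S)\ge\frac{h\ell}{6}\cdot\frac{T}{136\ell}=\varphi/816$.
\end{proof}

From now on, periods are powers of two in $[1,\lmax]$. A \emph{dyadic interval} has the form $[j2^{-i}\hD,(j+1)2^{-i}\hD)$ with $i\ge0$. It is a \emph{top} interval if $i=0$. For each $i$, those that meet $[0,2\hL]$ have total length at most $3\hL$.

\begin{lemma}\label{lem:count}
As long as no test has failed, at most $4K\ell$ proper centers have $\ell_c\le\ell$, for every period $\ell$. Moreover, there have been at most $2^\lambda$ rebuilds, and $\lambda=O(\gamma(\varphi))$.
\end{lemma}
\begin{proof}
For $\ell=\lmax$, use Test 1. For smaller $\ell$, at most $K\ell$ such centers are fresh, and Test 2 bounds the others by $h\ell\cdot3\hL/\hD=3K\ell$. Between rebuilds the total weight grows by more than $K$, so there are at most $\Sigma/K\le2^\lambda$ of them.

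It remains to bound $\Sigma$. By~\eqref{eq:sep}, at most $2\hL h/\hD=2K$ proper centers have depth at most $\log h$. Every depth is at most $i^*=2+\log\min\{n,\asp(M)\}$. Indeed, $I\le\log n$, and a center of depth $i$ is within $2^{2-i}\Delta$ of its parent. So the remaining centers have $O(1+\log(1+i^*/\log(2+h)))$ different base periods, and each base period contributes weight at most $4K$. Finally, $h\ge\varphi/(2\log n)$.
\end{proof}

\subsection{Distributing the piles}

Each center \emph{holds} at most one pile, and a point is served from the pile of its center.

A stage begins with a \emph{cleanup}, at whose start no pile is held. When a point is assigned to a center without a pile, we move an unheld pile to that center. If there is none, the cleanup ends. At that moment there are at most $G+1$ piles. We \emph{push} them all onto a \emph{stack}, where pushing includes labeling one end $a$ and the other end $b$.

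For the rest of the stage, both roots are considered to hold the top pile of the stack. Let $m_0$ be the number of empty cells after the cleanup, and put $m_t=2^{-t}m_0$. \emph{Phase} $t$ lasts while the number of empty cells is positive and in $(m_t/2,m_t]$. Define
\[
z_t(\ell)=2^{-4\ell}\,\frac{m_t}{64K}.
\]

A pile that is neither on the stack nor held is a \emph{spare}. Its \emph{home} is the center that last held it. A spare may have a \emph{range}, which is a dyadic interval. A center is \emph{listed} if it is not fresh and has depth greater than $\lambda$. A spare is \emph{visible} to a listed center $c$ if its range contains $\pi(c)$. A rebuild deletes all ranges.

When a point is assigned to a proper center without a pile, we run the following.

\begin{tcolorbox}[beforeafter skip=10pt]
\textbf{Refill($c$)}, in phase $t$
\begin{enumerate}
\item Let $q=\max\{1,\lfloor z_t(\ell_c)\rfloor\}$.
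\item If a spare with at most $q$ cells is visible to $c$, move a smallest visible spare to $c$ and return.
\item Let $p$ be the parent of $c$. If $p$ is proper and holds no pile, run Refill($p$).
\item If the pile of $p$ has more than $q$ cells, cut $q$ cells off an end labeled $p$ and move them to $c$. Otherwise move the whole pile to $c$.
\end{enumerate}
\end{tcolorbox}

A one-cell pile obtained in this way is used up by the current point, and needs no further attention. If $c$ obtains a pile with $s\ge2$ cells, we speak of an \emph{acquisition} by $c$. The pile then gets a \emph{period}: the largest period $\ell$ with $s\le z_t(\ell)$. This period is at least $\ell_c$.

At the start of each phase $t\ge1$, we run the following.

\begin{tcolorbox}[beforeafter skip=10pt]
\textbf{Start-Phase($t$)}
\begin{enumerate}
\item Every spare whose period divides $t$ \emph{expires}, and is pushed.
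\item Every pile held by a proper center $c$, with a period $\ell$ that divides $t$, becomes a spare. If $c$ is listed and $\ell<\lmax$, its range is the dyadic interval of length $2^{-\lambda}\hD$ containing $\pi(c)$.
\item If $\max\{1,1/(4h)\}$ divides $t$, do a \emph{round} of promotions. Go through the dyadic intervals $Q$ of length at least $2^{-\lambda}\hD$, longest first. For each $Q$, and separately for even and odd values of $\log\ell$:
\begin{enumerate}
\item The \emph{candidates} are the spares with a period $\ell$ of this parity and a range contained in $Q$.
\item Pick a \emph{batch} of $\max\{1,4h\}$ candidates with the smallest periods, or all candidates if there are fewer.
\item If $Q$ is a top interval, push the batch. Otherwise set the range of its members to the dyadic parent of $Q$.
\end{enumerate}
\end{enumerate}
\end{tcolorbox}

Serving the shortest period first is the rate-monotonic rule from real-time scheduling~\cite{LL}. This completes the algorithm.

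We regard a spare as a new object each time it is created. If it is created in phase $t$ with period $\ell$, its \emph{window} consists of the phases $t,\dots,t+\ell-1$. It stems from an acquisition by its home during the $\ell$ phases before $t$. Since $m_t$ halves with every phase,
\begin{equation}\label{eq:size}
\text{in phase $t$, a held pile or spare of period $\ell$ has at most $z_t(\ell/2)$ cells.}
\end{equation}
Each center is the home of at most one spare per window of period $\ell$. By Lemma~\ref{lem:count}, such a window therefore has at most $4K\ell$ spares.

\subsection{Analysis}

\begin{lemma}\label{lem:space}
After the cleanup, the stack is nonempty whenever a point is to be served. At all times there are $O(G)$ piles.
\end{lemma}
\begin{proof}
Outside the stack there are at most $8K\ell$ piles of period $\ell$. By~\eqref{eq:size}, in phase $t$ the piles outside the stack have at most
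\[
\sum_\ell 8K\ell\cdot4^{-\ell}\frac{m_t}{64K}\le\frac{m_t}{16}
\]
cells. More than $m_t/2$ cells are empty, so the stack is nonempty.

Every pile pushed by Start-Phase($t$) leaves the stack during phase $t$, if that phase is completed. Otherwise all cells filled in the phase were outside the stack at the end of phase $t-1$. There are at most $m_t/8$ such cells, whereas the phase fills $\lfloor m_t\rfloor-\lfloor m_t/2\rfloor\ge m_t/4$.

There are at most $G$ piles held by proper centers, and at most $\sum_\ell4K\ell\le8G$ spares. The stack has at most $G+1$ piles from the cleanup and $16G$ from the current phase. So there are at most $27G$ piles. A cleanup creates no piles and $G$ never decreases, so the bound holds during cleanups too.
\end{proof}

\begin{lemma}\label{lem:expire}
If a spare is created with a range, and no rebuild occurs during its window, then it does not expire.
\end{lemma}
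\begin{proof}
Suppose that such a spare $p$, with period $\ell$ and window $\W$, expires. We consider only spares with a range, and acquisitions by listed centers, during $\W$, whose period is at most $\ell$ and has the parity of $\ell$. Here parity refers to the logarithm, as in Start-Phase. The windows of these spares lie within $\W$.

Write $\ell_u$ for the period of a spare $u$. An acquisition \emph{beats} $u$ if its period is less than $\ell_u$, or if its period equals $\ell_u$ and it occurs after the window of $u$. It is \emph{in} an interval $Q$ if the acquiring center has its position in $Q$. We use two facts.
\begin{enumerate}[label=(\roman*)]
\item While $u$ is a spare, no acquisition in its range beats $u$.

Such an acquisition, say in phase $t$, would have period $\ell'\le\ell_u/4$, by parity. By the maximality of $\ell'$, the acquired pile has more than $z_t(2\ell')\ge z_t(\ell_u/2)$ cells. By~\eqref{eq:size} it is larger than $u$. But $u$ was visible, so step 2 of Refill would have taken a pile no larger than $u$.

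\item If $u$ and $v$ are spares in the same phase and $\ell_v\le\ell_u$, then every acquisition that beats $v$ beats $u$.

This is clear if $\ell_v<\ell_u$. Otherwise $u$ and $v$ have the same window.
\end{enumerate}

Consider a round in phase $t\in\W$, and let $R_t$ be the range of $p$ after it. Every dyadic interval $Q\supseteq R_t$ had $p$ as a candidate and did not pick it. So it picked a full batch, with periods at most $\ell$. Call such a $Q$ \emph{quiet at $t$} if no acquisition in $Q$, from phase $t$ to the end of $\W$, beats a member of this batch.

Ranges only grow, and $p$ is a spare throughout $\W$. So (i) and (ii) show that $R_t$ is quiet at $t$. Let $Q_t\supseteq R_t$ be the longest dyadic interval that is quiet at $t$, and let $B_t$ be its batch.

\begin{claim}
The batches $B_t$ are pairwise disjoint.
\end{claim}
\begin{claimproof}
Suppose $u\in B_t\cap B_{t'}$ with $t<t'$. Then $u$ was not pushed in phase $t$, so $Q_t$ has a parent $Q'$. From then on the range of $u$ contains $Q'$, and hence $Q'\subseteq Q_{t'}$.

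Since $Q'$ is not quiet at $t$, some acquisition in $Q'$, in a phase $t''\ge t$, beats a spare $v$ that $Q'$ picked in phase $t$. In that round $Q'$ preferred $v$ to the candidate $u$, so $\ell_v\le\ell_u$. By (ii), the acquisition beats $u$. If $t''<t'$, this contradicts (i). If $t''\ge t'$, it contradicts that $Q_{t'}$ is quiet at $t'$.
\end{claimproof}

\begin{claim}
The batches $B_t$ together contain at most two spares with a given home $c$ and period $\ell'$.
\end{claim}
\begin{claimproof}
Let $u\in B_t$ be the earliest one. We have $\pi(c)\in Q_t$, and $Q_t$ is quiet at $t$. So within $\W$, the center $c$ makes no acquisition of period $\ell'$ after the window of $u$. Hence only the very next window can contain another such spare.
\end{claimproof}

All these homes lie in the top interval containing the home of $p$. By Test 2 and the second claim, the batches contain at most $\sum_{\ell'\le\ell}2h\ell'<4h\ell$ spares. Test 2 also gives $h\ell\ge1$, since it counts the home of $p$. So $\W$ contains exactly $\ell/\max\{1,1/(4h)\}$ rounds, and by the first claim the batches contain $4h\ell$ spares. This is a contradiction.
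\end{proof}

\begin{lemma}\label{lem:stage}
Suppose a stage places $n'$ points and has $\theta$ phases with $m_t\ge K$. Then its price is $O(\varepsilon n'+G\hD+\gamma(\varphi)\,\theta K\hD)$.
\end{lemma}
\begin{proof}
Serving costs $O(\varepsilon n')$. Every relabeling costs at most $\hD$, so the cleanup costs $O(G\hD)$ by Lemma~\ref{lem:space}. Let $\bar\lambda=O(\gamma(\varphi))$ be the largest value of $\lambda$ for which the tests were passed.

After the cleanup, an \emph{event} is a cut, a push, or the taking of a spare by a center. Every other move hands a whole pile to a child of greater depth. If an event leaves a pile at depth $i$, the moves of that pile until its next event therefore cost $O(2^{-i}\hD)$. We charge them to the event.

With this charge, a cut for a center of depth $i$ costs $O(2^{-i}\hD)$, and a push costs $O(\hD)$. Taking a spare with range $Q$ costs $O(|Q|)$, where $|Q|$ is the length. Indeed, both its home and the taker lie in $Q$, the taker has depth greater than $\lambda$, and $|Q|\ge2^{-\lambda}\hD$.

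\begin{claim}
Cuts cost $O((\theta+1)K\hD)$.
\end{claim}
\begin{claimproof}
Within a phase, a cell held by a proper center can only move to greater depths. So it takes part in at most one cut for depth $i$. Each such cut has $q\ge\max\{1,2^{-11-i/2}m_t/K\}$ cells, so phase $t$ has $O(\min\{m_t,2^{i/2}K\})$ of them. Summing over $i$, the phase pays $O(\min\{m_t,K\}\hD)$. The phases with $m_t<K$ form a geometric series.
\end{claimproof}

By~\eqref{eq:size}, spares exist only in the first $\theta$ phases. Each spare causes at most one event, namely when it is taken or pushed.

\begin{claim}
The events caused by spares cost $O(G\hD+\bar\lambda\theta K\hD)$.
\end{claim}
\begin{claimproof}
First, consider windows that extend beyond the first $\theta$ phases. There is at most one for each period, so they contain at most $8G$ spares. We pay $O(\hD)$ for each.

Second, consider the other windows in which a rebuild occurs. For each $\ell\le\theta$ there are at most $\min\{2^{\bar\lambda},\theta/\ell\}$ of them. They contain at most $4K\sum_{\ell\le\theta}\min\{2^{\bar\lambda}\ell,\theta\}=O(\bar\lambda\theta K)$ spares, and again we pay $O(\hD)$ for each.

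Of the remaining spares, those with a range do not expire, by Lemma~\ref{lem:expire}. If such a spare was promoted, we charge $O(|Q|)$ to the last interval $Q$ that picked it. One round is then charged $O(\bar\lambda\hL\max\{1,4h\})$. There are at most $\theta/\max\{1,1/(4h)\}$ rounds with spares, for a total of $O(\bar\lambda\theta h\hL)=O(\bar\lambda\theta K\hD)$.

For every spare still unaccounted for, spread its cost evenly over the phases of its window. A center $c$ is the home of at most one spare of each period $\ell\ge\ell_c$, and $\sum_{\ell\ge\ell_c}1/\ell\le2/\ell_c$. So a single phase pays as follows.
\begin{itemize}
\item Spares with a range that were never promoted cost $O(2^{-\lambda}\hD)$ each. Listed centers have total weight at most $2^\lambda K$, so the phase pays $O(K\hD)$.
\item Spares of period $\lmax$ cost $O(\hD)$ each. The phase pays $O(\hD G/\lmax)=O(K\hD)$.
\item Spares with an unlisted home cost $O(\hD)$ each. Fresh centers have weight at most $K$. Those of depth at most $\lambda$ have at most $\lambda$ base periods, and so weight at most $4K\lambda$. The phase pays $O(\bar\lambda K\hD)$.
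\end{itemize}
Summing over the $\theta$ phases proves the claim.
\end{claimproof}

Since $K\le G$, the two claims give the lemma.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Sum Lemma~\ref{lem:stage} over the stages of an epoch. The first terms add up to $O(\varepsilon n)=O(W)$. Since $\hD$ at least doubles between stages, the second terms add up to $O(G\Lambda)=O(W)$.

In each stage, all but the last of the $\theta$ phases at least halve the number of empty cells, and leave at least $K/2\ge G/(2T)$ of them. With at most $1+\log T$ stages, the values $\theta$ therefore add up to $O(T)$. As $K\hD=W/T$, the epoch has price $O(\gamma(\varphi)\varphi\hL)$.

Different epochs have different pairs $(\varphi,\hL)$ of powers of two. We have $\hL\le2\OPT(X)$, and $\varphi=O(\Phi)$ by Lemma~\ref{lem:tests}. The function $\gamma$ is nonincreasing and at least one. It satisfies $\gamma(2^{-j}\Phi)\le\gamma(\Phi)+j$, because $\log(2+2^jy)\le(1+j)\log(2+y)$. So the total price is $O(\gamma(\Phi)\Phi\OPT(X))$, and Lemma~\ref{lem:piles} bounds the cost. Finally, $\Phi\le n\log n$, so there are $O(\log n)$ failed tests and the running time is polynomial.
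\end{proof}

\section{Optimality}\label{sec:opt}

For the lower bounds, imagine a sentinel cell at each end of the array, holding a fixed point of the adversary's set. A \emph{gap} is a maximal interval of empty cells. Its \emph{ends} are the points in the two cells next to it. To \emph{flood} with $x$ is to give copies of $x$.

The bound for $\alpha$ uses the repeated sweeps and the final flood of~\cite{AABK,ABBKK}, with a distant flooding point as in~\cite{Ber}.

\begin{lemma}\label{lem:alpha}
Let a randomized algorithm have ratio $\rho$ on $M$, and let $S\subseteq M$ have $4\le k\le n$ points. Then $\rho\ge k\min\{L,\Delta\}/(72L)$, or some input from $S^n$ has expected cost at least $nr/4$.
\end{lemma}
\begin{proof}
Give all points of $S$ in a fixed order, $\lfloor n/k\rfloor$ times, and then pad with points of $S$. Let $g_j$ be the number of gaps after $j$ of these sweeps.

The points of sweep $j+1$ have $2k$ sides. After the sweep, at most $2g_j$ sides face an older point or a sentinel, and at most $2g_{j+1}$ face an empty cell. So the sweep creates at least $k-g_j-g_{j+1}$ adjacent pairs of distinct points. If $\E g_j\le k/4$ for all $j$, the expected cost is at least $\lfloor n/k\rfloor kr/2\ge nr/4$.

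Otherwise $\E g_j>k/4$ for some $j\ge1$. Put $\mu=\min\{L,\Delta\}$, and choose $u,v\in M$ with $d(u,v)\ge\mu/2$. Consider the two inputs that flood with $u$ or with $v$ after $j$ sweeps. Each gap has an end $y\in S$ that is not a sentinel. Flooding with $u$ costs $d(y,u)$ there, while the optimum is at most $2L+d(y,u)$. One of $u,v$ is at distance at least $\mu/4$ from $y$. So each gap adds at least $\mu/(9L)$ to the sum of the two ratios, and $2\rho\ge\frac k4\cdot\frac\mu{9L}$.
\end{proof}

For $k\le3$ we have $\alpha(S)\le3$, while every ratio is at least one. Hence
\begin{equation}\label{eq:alphalb}
\rho(M,n)\ge\rho^R(M,n)=\Omega\bigl(\sup\nolimits_S\alpha(S)\bigr).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:tradeoff}]
Let $k=\lceil73\rho_2\rceil$. If $k>n$, we are done, since $\rho_1\ge1$. Otherwise apply Lemma~\ref{lem:alpha} to $k$ points at pairwise distance one inside an unbounded space. The first alternative is false, so $\rho_1\ge n/(4k)$.
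\end{proof}

For $\beta$, we repeatedly force large gaps and then flood them. A lower bound of Azar, Panigrahi, and Vardi~\cite{APV2} follows a similar pattern, with ever larger values. We must stay inside a fixed set. This brings a difficulty: a gap has two ends, and can be filled from either of them for free. So we force the algorithm to split its gaps first.

For $r\in(0,\infty]$, let $c_r$ be the sum of $\min\{r,d(y,z)\}$ over the pairs $y,z$ in consecutive filled cells. Here we skip empty cells and include the sentinels. Since $\min\{r,d\}$ is a metric, $c_r$ never decreases. It grows by at least $r$ when a point enters a gap both of whose ends are at distance at least $r$ from it. In the end, $c_r\le c_\infty$, and $c_\infty$ exceeds the cost by at most twice the diameter of the adversary's set.

\begin{lemma}\label{lem:split}
Let $S$ have $k\ge3$ points, each at distance at least $r$ from every other point that the adversary uses. Let $\tau\ge1$ be an integer, and let $\F$ be a family of at most $\tau$ gaps with $P\ge8\tau$ cells in total. Put $\sigma=\lfloor P/(8\tau)\rfloor$. Against a deterministic algorithm, the adversary can give points of $S$ until, with at least $P/2$ cells still empty,
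\begin{enumerate}[label=(\roman*)]
\item $c_r$ has grown by at least $\tau r$, or
\item at least $\lceil k/2\rceil$ gaps with at least $\sigma$ cells each lie inside the members of $\F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a gap \emph{guarded} if it lies inside a member of $\F$ and has at least $\sigma$ cells. While (ii) fails, the guarded gaps have fewer than $k$ ends. Give a point of $S$ that is not one of them.

If the point enters a guarded gap, then $c_r$ grows by at least $r$, and the guarded gaps lose fewer than $2\sigma$ cells. After $\tau$ such entries, (i) holds. Until then the guarded gaps keep at least $P-3\tau\sigma\ge P/2$ cells. So (i) or (ii) is reached before the array is full.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
By~\eqref{eq:alphalb}, it remains to show $\rho(M,n)=\Omega(\beta(S))$ for $k\ge3$. Let $\kappa=2D/r\ge2$, and let $N$ be the floor in $\beta(S)$. If $N<19$, then~\eqref{eq:alphabeta} and~\eqref{eq:alphalb} suffice. The adversary uses only points of $S$.

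\begin{claim}
If $m\ge k\kappa^{19}$ cells are empty, the adversary can increase $c_r+c_\infty$ by $kD/8$ and leave at least $m/\kappa^{19}$ cells empty.
\end{claim}
\begin{claimproof}
Let $g=\lceil k/2\rceil$ and $g_0=\lfloor g/2\rfloor\ge k/6$. Let $\F$ consist of the $g_0$ largest gaps, or of all gaps if there are fewer. Let $P$ be their total size.

Suppose first that $P<m/(100\kappa)$. The other gaps have at most $0.06m/(k\kappa)$ cells each, and at least $0.99m$ cells in total. A gap has only two ends. So among any three points of $S$ there is a point $x$ such that those of these gaps that do not have $x$ as an end contain at least $0.33m$ cells. Flood with $x$ until $\lfloor m/4\rfloor$ cells remain. This fills at least $0.08m$ of those cells, and thus enters at least $k\kappa$ of those gaps. So $c_r$ grows by at least $k\kappa r=2kD$.

Now suppose that $P\ge m/(100\kappa)$. Apply Lemma~\ref{lem:split} with $\tau=\lceil k\kappa\rceil$. This is allowed since $m\ge2^{17}k\kappa^2$, and it gives $\sigma\ge m/(3200k\kappa^2)$. Outcome (i) proves the claim.

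In outcome (ii), choose $g$ of the gaps it provides, with ends $y_j,z_j$. One point $x$ of a farthest pair in $S$ satisfies
\[
\sum_{j=1}^g\bigl(d(y_j,x)+d(x,z_j)\bigr)\ge gD.
\]
Flood with $x$ until $\lfloor g\sigma/8\rfloor\ge m/(2^{17}\kappa^2)\ge m/\kappa^{19}$ cells remain. All but at most $g/8$ of the chosen gaps are entered. So the stretches of the array covered by $\F$ now contribute at least $gD-2D\cdot g/8=3gD/4$ to $c_\infty$. Before we applied the lemma they contributed at most $g_0D\le gD/2$. Thus $c_\infty$ has grown by at least $gD/4\ge kD/8$.
\end{claimproof}

Since $n\ge k\kappa^N$, the claim can be applied $\lfloor N/19\rfloor$ times. Then fill the array with any points of $S$. An algorithm with ratio $\rho$ ends with $c_r+c_\infty\le2(\rho L+2D)\le6\rho L$. Hence $\rho=\Omega(NkD/L)$.
\end{proof}

\subsection{Impossibility of removing the triple logarithm}

We run the above attack on $\Theta(\log\log n)$ clusters at once, each at its own frequency. The gaps of a cluster can then be filled only by points from faster clusters, or by one extra point. With the clusters placed in bisection order, the resulting distances form a harmonic series.

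\begin{proof}[Proof of Theorem~\ref{thm:triple}]
Let $J=\lfloor\frac14\log\log n\rfloor$ and $\ell_v=2^v\lceil\sqrt{\log n}\rceil$ for $0\le v\le J$. Let $x_1,x_2,\dots$ be the sequence $\frac12,\frac14,\frac34,\frac18,\frac38,\dots$. Then $x_v$ is at distance at least $1/(2v)$ from $0,x_1,\dots,x_{v-1}$. Let $M\subseteq[0,1]$ consist of $0$ and the clusters
\[
V_v=\{x_v+2^{-i/J}: i\in\mathbb Z,\ J\ell_v\le i<2J\ell_v\},\qquad1\le v\le J.
\]
We call $2^{-i/J}$ the \emph{offset} of a point. All offsets are different, and they are $o(1/J)$. A point of $V_v$ is at distance at least $r_v=2^{-3\ell_v}$ from the rest of $M$.

\begin{claim}
$\Phi(M,n)=O(J\log n)$.
\end{claim}
\begin{claimproof}
We have $\alpha(S)\le|M|=O(J\ell_J)=O(J\log n)$. For $\beta$, it suffices to show $k=O(J\log(2D/r))$.

If some offset in $S$ exceeds $2D$, then $S$ lies in one cluster and its offsets are within a factor two of each other. So $k\le J+1$. Otherwise, at most $J\log(2D/r)+1$ points have their offset in $[r,2D]$, and each cluster has at most one point of $S$ with offset below $r$.
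\end{claimproof}

We show that every deterministic algorithm can be made to pay $\Omega(J\log J\log n)$. As $\OPT\le1$, this proves the theorem. We may assume that the cost never exceeds $\log^2n$. Then there are never more than $4\log^2n$ gaps, since otherwise flooding with $0$ or with a point of $V_1$ would cost more.

Let $n_s=\lfloor2^{-10\ell_0s}n\rfloor$. For $s=1,\dots,s^*=\lfloor\log n/(20\ell_0)\rfloor$, \emph{step} $s$ is as follows. Flood with $0$ until $n_s$ cells remain. Then, for $v=J,\dots,1$ with $2^v\mid s$, perform a \emph{burst} of $V_v$: apply Lemma~\ref{lem:split} to $V_v$ and the largest gap, with $r=r_v$ and $\tau=2^{4\ell_v}$. After the last step, flood with $0$ to the end.

Each burst leaves at least a $1/(8\log^2n)$ fraction of the empty cells, and $(8\log^2n)^J\le2^{\ell_0}$. So at least $2^{-\ell_0}n_s\ge n_{s+1}$ cells remain after step $s$, and each of its bursts has $P\ge2^{-\ell_0}n_s$. Since $n_s\ge\lfloor\sqrt n\rfloor$ and $\ell_J=o(\log n)$, the lemma applies, with
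\[
\sigma\ge2^{-6\ell_v}n_s>n_{s+2^v}.
\]
Outcome (i) is impossible, since $\tau r_v=2^{\ell_v}>\log^2n+2$. So the burst creates at least $J\ell_v/2-2$ new gaps of size at least $\sigma$ with both ends in $V_v$.

Each of these gaps is entered before the bursts of step $s+2^v$, if there is such a step. Until then the adversary gives only $0$ and points of clusters $V_w$ with $w<v$. So the first point to enter the gap increases $c_\infty$ by at least $1/v-o(1/J)\ge1/(2v)$. Different gaps account for different placements. As $V_v$ has $\lfloor s^*/2^v\rfloor=\Omega(\log n/\ell_v)$ bursts,
\[
c_\infty=\Omega\left(\sum_{v=1}^J\frac{\log n}{\ell_v}\cdot\frac{J\ell_v}{v}\right)=\Omega(J\log J\log n).\qedhere
\]
\end{proof}

\section{Open questions}

Is there an explicit parameter that determines $\rho(M,n)$ up to a constant in all cases, and can an algorithm that knows only $\Delta$ attain it? The proof of Theorem~\ref{thm:triple} suggests that such a parameter must depend on an ordering of clusters, and not just on the four numbers $k,r,D,L$ of a subset. For randomized algorithms, our bounds leave a gap of $O(\log n\log\log\log n)$. Finally, the dependence on the space is open for arrays with extra cells.

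\appendix
\section{Deferred proofs}\label{app}

\subsection{Deferred computations of the parameter}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Write $u=D/r$. We always have $L\ge D$ and $L\ge kr/2$, and so $\alpha(S)\le\min\{k,n/u\}$. On the line $L=D$ and $2u\ge k$, and so $\beta(S)\le k\log n/\log k$.

(a) We have $\alpha(S)\le\min\{k,2n/k\}\le\sqrt{2n}$. If $\beta(S)>0$, then $y=n/(2ku)\ge1$, and
\[
\beta(S)\le\min\{k,2u\}(1+\log y)\le\sqrt{n/y}\,(1+\log y)=O(\sqrt n).
\]
So $\Phi=O(\sqrt n)$. Either $\Phi\le n^{1/4}$ or $\gamma(\Phi)=O(1)$, and hence $\gamma(\Phi)\Phi=O(\sqrt n)$. In a uniform metric, $\alpha(S)\le2$, $\beta(S)\le2\log n$, and $\gamma=1$.

(b) Here $\alpha(S)\le q$ and $\beta(S)=O(q\log n/\log q)$. For $S=M$ we have $\alpha(S)=q$ and $\beta(S)=q\lfloor\log(n/q)/\log(2q-2)\rfloor$. The larger of the two is $\Omega(q\log n/\log q)$. Since $\asp(M)<q$, we get $\gamma(\Phi)=O(1)$.

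(c) Let $s=\log2/\log3$ and $e=s/(1+s)=\log2/\log6$. Every subset of the Cantor set has $k=O(u^s)$, so $\alpha(S)=O(n^e)$. If $\beta(S)>0$, then $ku\le n$. So $k=O(n^e)$, and $\beta(S)=O(n^e)$. Conversely, the $2^j$ left endpoints of level $j$ have $\alpha\ge\min\{2^j,3^{-j}n\}$. This is $\Omega(n^e)$ for $j=\lceil\log n/\log6\rceil$. Apply Theorem~\ref{thm:main} and~\eqref{eq:alphalb}.

(d) For $t>s$ we have $k=O(u^t)$, so $\alpha(S)=O(n^{t/(1+t)})$. The upper bound follows from~\eqref{eq:alphabeta}, Theorem~\ref{thm:main}, and (a).

For the lower bound we may assume $s>0$. Fix $0<t<\min\{s,1\}$; constants may now depend on $t$ and $M$. There are sets $S$ with $k/u^t$ arbitrarily large. Let $S_0=S$, and let $S_{i+1}$ be a maximal subset of $S_i$ with pairwise distances at least $2^{i+1}r$. For $i^*=\lfloor\log u\rfloor$, the set $S_{i^*+1}$ is a single point.

Choose $j\le i^*$ to maximize $2^{jt}|S_j|$, and put $w=2^{-j}u$. Then $|S_j|/w^t\ge k/u^t$ is arbitrarily large. So is $w$, because $|S_j|=O(w^{s+1})$. Joining each point of $S_i$ to a nearest point of $S_{i+1}$ gives
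\[
\MST(S_j)\le\sum_{i=j}^{i^*}2^{i+1}r|S_i|\le2r\,2^{jt}|S_j|\sum_{i\le i^*}2^{i(1-t)}=O(D|S_j|/w^t).
\]
Cut a shortest path through $S_j$ into $O(|S_j|/w^t)$ pieces of length at most $D\le\Delta$. Some piece has $\Omega(w^t)$ points, and at most $w+1$, at pairwise distance at least $D/w$. For $n=\lceil w^{1+t}\rceil$, these points have $\alpha=\Omega(n^{t/(1+t)})$. Apply~\eqref{eq:alphalb}, and let $t$ tend to $\min\{s,1\}$.
\end{proof}

\subsection{Deferred randomized algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
The first statement follows from~\eqref{eq:alphabeta} and~\eqref{eq:alphalb}. Now let $N=\lceil\log^3n\rceil$ and $M=\{0,1,N\}$. Then $\beta(M)=\Omega(\log n/\log\log n)$, which gives the deterministic bound.

For the randomized algorithm, let $B=\lceil C\log^2n\rceil$ for a large constant $C$. Until three distinct points have arrived, keep one pile, with its ends labeled by the first two distinct points. This has price at most $\OPT(X)$.

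Once the third point arrives, $\OPT(X)=N$. If more than $B$ cells remain, cut the pile into three piles of nearly equal size. Label all left ends $0$ and all right ends $N$, at price $O(N)$.

While $m>B$ cells remain, treat the next $\lfloor m/B\rfloor$ points as a \emph{block}. Take the two largest piles in a uniformly random order. Place each $0$ of the block at the left end of the first pile, and each $N$ at its right end. Place each $1$ at the left end of the second pile. A block has price at most $2$, and there are $O(B\log n)$ blocks. The last at most $B$ points are placed in any piles, at the right end for $N$ and the left end otherwise, at price at most one each. The total price is $O(N)$, unless a pile is too small for its block. In that case we finish arbitrarily, with cost at most $nN$.

It remains to show that this has probability at most $1/n$. Fix a pile, and let $f$ be its fraction of the empty cells. Suppose that a block uses a fraction $\eta\le1/B$ of the empty cells, and that a share $Y$ of the block goes to this pile. Then $f$ increases by $\frac\eta{1-\eta}(f-Y)$. If $f>1/3$, the pile is among the two largest. As the input is oblivious, the expectation $\bar Y$ of $Y$ given the past is then $1/2$.

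The partial sums of $\frac\eta{1-\eta}(\bar Y-Y)$ form a martingale with $O(B\log n)$ steps of size at most $2/B$. By Azuma's inequality and a union bound, for large $C$, with probability at least $1-1/n$ they stay in $[-0.05,0.05]$ for all three piles.

Suppose they do. Initially $f\le0.35$, and a block starting with $f\le0.35$ adds at most $2/B$. While $0.35<f\le1/2$, each increase of $f$ is at most the step of the martingale. So $f$ never exceeds $0.45+2/B<1/2$. The two largest piles then always have at least $m/4$ cells each, which is enough for the block.
\end{proof}

\end{document}
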